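# Optimal contracts for renewable resource regulation exist whenever the value is finite

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kharroubi, Lim and Mastrolia constructed almost optimal taxes for regulating a renewable resource, and noted that an optimal tax might not exist. We prove that one exists whenever the regulator's value is well defined and finite, with no regularity or moment assumption on the penalty. We describe all optimal taxes and give a sharp condition for uniqueness, with a stability estimate. We also solve the unregularised logistic HJB equation classically and cover constant prices. The existence theorem extends to multidimensional path-dependent models and to regulators with exponential utility. The main tool is that, under bounded drift control, integrability under each control implies uniform integrability over all controls.

## 1. Introduction

### 1.1 The model

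We use the model of [KLM]. Let $W$ be a Brownian motion on $[0,T]$ with its augmented filtration $(\mathcal F_t)$. The stock satisfies
$$dX_t=X_t(\lambda-\mu(X_t))\,dt+\sigma X_t\,dW_t ,$$
where $X_0,\lambda,\sigma>0$, and $\mu\ge0$ is such that there is a unique strong solution. The logistic case is $\mu(x)=x$. The price is a Borel function $p\geq 0$, and we put $q(x)=xp(x)$. The standing assumption of [KLM] is
$$0\le q\le P.\tag{H$_p$}$$

Let $A=[-m,M]$, with $m,M\ge0$ and $m+M>0$. Let $\mathcal A$ be the set of progressive $A$-valued processes. An effort $\alpha\in\mathcal A$ induces the measure
$$\mathbb P^\alpha=\mathcal E\Big(-\sigma^{-1}\!\int\alpha\, dW\Big)_T\cdot\mathbb P,$$
under which $W^\alpha=W+\sigma^{-1}\int\alpha\,dt$ is a Brownian motion. The agent's net running cost is $c_t(a)=a^2/2-q(X_t)a$. Write $C^\alpha_t=\int_0^tc_s(\alpha_s)ds$.

A contract, or tax, is a real $\mathcal F_T$-measurable variable $\xi$. Fix $\gamma>0$ and $R<0$. The pair $(\xi,\alpha)$ is **feasible** if $\alpha$ attains
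$$V_A(\xi)=\sup_{\beta\in\mathcal A}\mathbb E^\beta\big[-e^{\gamma(\xi+C^\beta_T)}\big]$$
and $V_A(\xi)\ge R$. It is **admissible** if, in addition, $\mathbb E e^{\gamma'|\xi|}<\infty$ for some $\gamma'>2\gamma$.

The regulator bears a real $\mathcal F_T$-measurable penalty $F$ and maximises
$$\Pi(\xi,\alpha)=\mathbb E^\alpha[\xi-F].$$
Let $V^{\rm adm}$ and $V$ be the suprema over admissible and feasible pairs. The problem of [KLM] is $V^{\rm adm}$ with $F=f(X_T)$. Throughout,
$$\kappa=\gamma\sigma^2,\qquad r=\gamma^{-1}\log(-R).$$

### 1.2 Previous results

The main results of [KLM, §4] give $\varepsilon$-optimal contracts, built from a smoothed Hamiltonian. They assume that $q(e^y)$ is a bounded $C^{1+\nu}$ function, and one of the following:

- $\mu(e^y)$ and $f(e^y)$ are bounded $C^{1+\nu}$ and $C^{2+\nu}$ functions;
- the dynamics are logistic and $f$ is bounded and continuous.

The authors name three obstacles to an exact result: the logistic drift, the irregular Hamiltonian, and the exponential moment required of the contract. Because of the last one, they write that the problem "might not have an optimal regulation policy". I know of no later work settling this question.

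The closest general results are these.

- Hernández-Santibáñez [HS] obtains optimal contracts for exponential agents and a risk-neutral principal, under assumptions that make the value function smooth.
- Kršek and Possamaï [KP] prove existence in a randomised formulation, under tightness conditions.
- Huang and Touzi [HT] characterise the principal's value and an optimal contract by a BSDE. Their equation is Lipschitz for a risk-neutral agent, with a payoff of polynomial growth. It is quadratic when both parties have exponential utility.
- For Lipschitz BSDEs beyond $L^p$, $p>1$, the sharp condition on the law of the terminal value is $L\exp(c\sqrt{2\log(1+L)})$-integrability, with a critical constant $c$ [HuT, FH].

### 1.3 New results

For $q\ge0$, $a\in A$ and $\delta\in\mathbb R$, define
$$\zeta(q,a)=\begin{cases}a-q,&a<M,\\ (M-q)^+,&a=M,\end{cases}\qquad \ell(q,a)=\frac{a^2}2-qa+\frac\kappa2\zeta(q,a)^2,$$
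$$h(q,\delta)=\min_{a\in A}\{\ell(q,a)+a\delta\}.$$

**Theorem A.** *Assume (H$_p$). Suppose that $\Pi$ is well defined in $[-\infty,\infty]$ on admissible pairs and that $V^{\rm adm}$ is finite.*

1. *An optimal admissible pair exists. More precisely, the equation*
$$dU_t=-h(q(X_t),\Delta_t)\,dt-\sigma\Delta_t\,dW_t,\qquad U_T=F,$$
*has a solution such that $V^{\rm adm}=r-U_0$ and the optimal pairs are exactly those given by*
$$\begin{gathered}\alpha^*_t\in\operatorname*{argmin}_{a\in A}\{\ell(q(X_t),a)+a\Delta_t\},\qquad Z_t^*=\zeta(q(X_t),\alpha^*_t),\\ \xi^*=r-\int_0^T\big(\ell(q(X_t),\alpha_t^*)-\alpha_t^*Z_t^*\big)dt+\sigma\int_0^TZ^*_t\,dW_t.\end{gathered}\tag{1}$$
2. *We have $-m-P\le Z^*\le M$, and $\xi^*$ has Gaussian tails. Enlarging the class from admissible to feasible pairs changes neither the value nor the optimal pairs.*
3. *If $P\le M$, the optimal pair is unique. Every feasible pair with $\Pi(\xi,\alpha)\ge V-\varepsilon$ then satisfies*
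$$\mathbb E^\alpha\!\int_0^T|\alpha_t-\alpha_t^*|^2dt\le\frac{2\varepsilon}{1+\kappa},\qquad \mathbb E^\alpha|\xi-\xi^*|\le C(\sqrt\varepsilon+\varepsilon),$$
*where $C$ depends only on $\gamma,\sigma,T,m,M$.*
4. *For every $P>M$ there are $\mu,p,f$ for which infinitely many contracts are optimal.*

The hypothesis says only that the problem has a finite value. It allows discontinuous, path-dependent and non-integrable penalties. For example, take $\mu=0$ and $m>0$. The depletion penalty $F=e^{W_T^2/2T}\mathbf 1_{W_T<0}$ is a function of $X_T$ with $\mathbb EF=\infty$. It is covered because it is nonnegative and integrable under $\alpha\equiv-m$.

The next theorem removes the two PDE obstacles. It also drops (H$_p$), which excludes a constant price.

**Theorem B.** *Let $\mu,q$ be locally Lipschitz on $(0,\infty)$, with $\mu$ bounded near $0$ and $q(x)\le C(1+x^\nu)$ for some $\nu\ge0$. Let $F=f(X_T)$ with $f$ bounded and Borel. Put $b(y)=\lambda-\sigma^2/2-\mu(e^y)$.*

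1. *The HJB equation*
$$w_t+\tfrac{\sigma^2}2w_{yy}+b(y)w_y-h(q(e^y),w_y)=0\tag{2}$$
*has a solution $w\in C^{1,2}([0,T)\times\mathbb R)$ that attains the terminal value $-f(e^y)$ at its continuity points. We have $V=r+w(0,\log X_0)$. The optimal feasible pairs are exactly (1), with $\Delta_t=w_y(t,\log X_t)$.*
2. *If $\mu(x)=x$ and $p(x)=Px^{\nu-1}$, the optimal pair is unique for all $P>0$ and $\nu\ge0$.*
3. *Suppose $\mu(x)=x$, $p\equiv P$, and $f(x)+L\log x$ is nondecreasing for some $L\ge0$. Then, for every horizon $T$,*
$$-\max\{L/(1+\kappa),\,MP\}\le Z^*\le M,$$
*and the optimal pair is admissible.*

Part 3 covers the penalty $f(x)=c(\beta-x)^+$ of [KLM], with $L=c\beta$.

Both theorems rest on a result for a **general model**. There $W$ is $d$-dimensional and $A\subset\mathbb R^d$ is nonempty, compact and convex. The cost $c_t(\omega,a)$ is progressive, and is convex and $C^1$ in $a\in\mathbb R^d$. With $\bar c_t=\max_A|c_t|$, we assume $\int_0^T(\bar c_t+\max_A|\nabla c_t|^2)dt<\infty$ a.s. Feasibility, $\Pi$ and $V$ are defined as before.

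The incentives that induce the action $a$ form the closed convex set
$$I_t(a)=\{z:\ a\text{ minimises }a'\mapsto c_t(a')-a'\cdot z\text{ on }A\}=\nabla c_t(a)+N_A(a),$$
where $N_A$ is the normal cone. Let $\zeta_t(a)$ be its element of least norm, and put $\ell_t(a)=c_t(a)+\frac\kappa2|\zeta_t(a)|^2$. In the resource model these are $\zeta(q(X_t),a)$ and $\ell(q(X_t),a)$. Consider the condition
$$\mathcal E\Big(\gamma\sigma\!\int\zeta_t(\alpha_t)\cdot dW^\beta_t\Big)\text{ is a }\mathbb P^\beta\text{-martingale for all }\alpha,\beta\in\mathcal A.\tag{E}$$
Since $|\zeta_t(a)|\le|\nabla c_t(a)|$, it holds whenever $\nabla c$ is bounded on $A$.

**Theorem C.** *In the general model:*

1. *Assume (E), that $V>-\infty$, and that $F^-+\int_0^T\bar c_t\,dt$ is integrable under each $\mathbb P^\alpha$. Then $V$ is finite and attained.*
2. *Assume only that $\bar c$ is bounded. Let the regulator instead maximise $\mathbb E^\alpha[-e^{\eta(F-\xi)}]$ over feasible pairs, where $\eta>0$. Put $\rho=\eta\gamma/(\eta+\gamma)$. The value is finite if and only if $\mathbb E^\alpha e^{\rho F}<\infty$ for some $\alpha\in\mathcal A$, and it is then attained.*

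The reduction of part 2 to a quadratic BSDE is due to [HT]. What we add is existence under a condition that is also necessary.

**Ideas used.** The representation of contracts follows Sannikov [S] and Cvitanić, Possamaï and Touzi [CPT]. As in Grossman and Hart [GH], we first find the cheapest way to induce each action. Under (H$_p$) that incentive is bounded, which removes the exponential moment obstacle. For square-integrable $F$, Lipschitz BSDE theory then gives existence. Reaching every finite value requires Lemma 2, which is the main new tool.

## 2. Integrability under each control implies uniform integrability

Sections 2–4 concern the general model. Integrands are identified $dt\otimes\mathbb P$-a.e. A BSDE solution is a continuous adapted process together with an a.s. square-integrable progressive integrand. We use three standard facts.

- Lipschitz BSDEs with square-integrable data have unique square-integrable solutions, and $L^2$-stability and comparison hold [EPQ].
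- Every $\mathbb P^\alpha$-local martingale is a stochastic integral against $W^\alpha$.
- A jointly measurable function that is lower semicontinuous in a finite-dimensional variable has a measurable infimum, and a measurable minimiser where one exists [RW, 14.34 and 14.37]. We apply this on the completed progressive $\sigma$-field.

For a running cost $\ell_t(a)$ that is lower semicontinuous in $a$, set $h_t(\delta)=\min_A\{\ell_t(a)+a\cdot\delta\}$ and consider
$$dU_t=-h_t(\Delta_t)\,dt-\sigma\Delta_t\cdot dW_t,\qquad U_T=F.\tag{3}$$
For each $\alpha\in\mathcal A$,
$$dU_t+\ell_t(\alpha_t)\,dt=D^\alpha_t\,dt-\sigma\Delta_t\cdot dW^\alpha_t,\qquad D_t^\alpha:=\ell_t(\alpha_t)+\alpha_t\cdot\Delta_t-h_t(\Delta_t)\ge0.\tag{4}$$
Some $\alpha$ has $D^\alpha=0$. Hence, when $F$ and $\sup_A|\ell_t|$ are square integrable,
$$U_t=\min_{\alpha\in\mathcal A}\mathbb E_t^\alpha\Big[F+\int_t^T\ell_s(\alpha_s)ds\Big].\tag{5}$$

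For $\mathcal F_T$-measurable $\Gamma\ge0$, put $\overline{\mathbb E}[\Gamma]=\sup_\alpha\mathbb E^\alpha\Gamma$. Let
$$g(z)=\max_{a\in A}(-a\cdot z/\sigma),\qquad K=\max_{a\in A}|a|/\sigma .$$
The function $g$ is positively homogeneous and $K$-Lipschitz. For bounded $\Gamma$, (5) shows that $Y_t=\overline{\mathbb E}_t[\Gamma]:=\max_\alpha\mathbb E^\alpha_t\Gamma$ solves $dY=-g(Z)dt+Z\cdot dW$. It is a continuous supermartingale under every $\mathbb P^\alpha$.

**Lemma 1.** *For bounded $\Gamma_1,\dots,\Gamma_n\ge0$,*
$$\Big(\sum_i\overline{\mathbb E}[\Gamma_i]^2\Big)^{1/2}\le e^{K^2T/2}\;\overline{\mathbb E}\Big[\Big(\sum_i\Gamma_i^2\Big)^{1/2}\Big].$$

*Proof.* We apply Itô's formula to the Euclidean norm, as in the usual estimates for multidimensional BSDEs. Let $(Y^i,Z^i)$ correspond to $\Gamma_i$, and add the component $(Y^0,Z^0)=(\varepsilon,0)$ with $\varepsilon>0$. With sums over $0\le i\le n$, put
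$$S=\Big(\sum (Y^i)^2\Big)^{1/2},\qquad u_i=Y^i/S\ge0,\qquad z=\sum u_iZ^i,$$
and define $v\ge0$ by
$$v^2=\sum|Z^i-u_iz|^2=\sum|Z^i|^2-|z|^2.$$
Then
$$dS=\Big(\frac{v^2}{2S}-\sum u_ig(Z^i)\Big)dt+z\cdot dW.$$
Since $\sum u_i^2=1$,
$$\sum u_ig(Z^i)\le\sum u_i\big(u_ig(z)+K|Z^i-u_iz|\big)\le g(z)+Kv.$$

Choose $\alpha\in\mathcal A$ with $-\alpha\cdot z/\sigma=g(z)$, so that $z\cdot dW=z\cdot dW^\alpha+g(z)dt$. Under $\mathbb P^\alpha$ the drift of $S$ is at least
$$\frac{v^2}{2S}-Kv\ge-\frac{K^2}2S .$$
Thus the bounded process $e^{K^2t/2}S_t$ is a $\mathbb P^\alpha$-submartingale, and $S_0\le e^{K^2T/2}\,\overline{\mathbb E}[S_T]$. Let $\varepsilon\downarrow0$. ∎

Lemma 1 says that the norm $\overline{\mathbb E}|\cdot|$ is 2-concave. Step 2 below is the classical Banach lattice argument that such a norm is order continuous.

**Lemma 2.** *Let $\Gamma\ge0$ satisfy $\mathbb E^\alpha\Gamma<\infty$ for every $\alpha\in\mathcal A$. Then:*

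1. *$\overline{\mathbb E}[\Gamma]<\infty$, and $\overline{\mathbb E}[(\Gamma-k)^+]\to0$ as $k\to\infty$.*
2. *The process $\overline{\mathbb E}_t[\Gamma]:=\sup_{k\in\mathbb N}\overline{\mathbb E}_t[\Gamma\wedge k]$ is continuous and of class (D) under every $\mathbb P^\alpha$.*
3. *If $\Gamma\ge\Gamma_n\downarrow0$ a.s., then $\sup_t\overline{\mathbb E}_t[\Gamma_n]\to0$ a.s.*

*Proof.* **Step 1: finiteness.** Suppose $\mathbb E^{\alpha^i}\Gamma\ge2^i$ for all $i\ge1$. Let $H^i$ be the density process of $\mathbb P^{\alpha^i}$, so that $\mathbb E(H_T^i)^2\le e^{K^2T}$. The series $H=\sum2^{-i}H^i$ converges as a square-integrable martingale, and
$$dH=-\sigma^{-1}H\alpha\cdot dW,\qquad\alpha=H^{-1}\sum2^{-i}H^i\alpha^i.$$
Since $A$ is closed and convex, $\alpha\in\mathcal A$. But $\mathbb E^\alpha\Gamma=\sum2^{-i}\mathbb E^{\alpha^i}\Gamma=\infty$, a contradiction.

**Step 2: tails.** Suppose $\overline{\mathbb E}[(\Gamma-k)^+]>\varepsilon>0$ for all $k$. By monotone convergence we can choose $0\le k_1<k_2<\cdots$ so that each bounded layer $L_i=(\Gamma\wedge k_{i+1}-k_i)^+$ has $\overline{\mathbb E}[L_i]>\varepsilon$. Since $(\sum L_i^2)^{1/2}\le\sum L_i\le\Gamma$, Lemma 1 gives
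$$\varepsilon\sqrt n\le e^{K^2T/2}\,\overline{\mathbb E}[\Gamma]\quad\text{for all }n.$$
This contradicts Step 1 and proves part 1.

**Step 3: conditional statements.** For $0\le\Gamma'\le\Gamma$ and any stopping time $\tau\le T$, the supermartingale property and monotone convergence give
$$\mathbb E^\alpha\big[\overline{\mathbb E}_\tau[\Gamma']\big]\le\overline{\mathbb E}[\Gamma'],\qquad \mathbb P^\alpha\big(\sup_t\overline{\mathbb E}_t[\Gamma']>\varepsilon\big)\le\overline{\mathbb E}[\Gamma']/\varepsilon.\tag{6}$$
In the setting of part 3,
$$\overline{\mathbb E}[\Gamma_n]\le e^{K^2T/2}\|\Gamma_n\wedge k\|_{L^2(\mathbb P)}+\overline{\mathbb E}[(\Gamma-k)^+].$$
Letting $n\to\infty$ and then $k\to\infty$ shows that $\overline{\mathbb E}[\Gamma_n]\to0$. Part 3 follows from (6) and monotonicity in $n$.

Finally,
$$\overline{\mathbb E}_t[\Gamma\wedge k]\le\overline{\mathbb E}_t[\Gamma]\le\overline{\mathbb E}_t[\Gamma\wedge k]+\overline{\mathbb E}_t[(\Gamma-k)^+].$$
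By part 3, $\overline{\mathbb E}_t[\Gamma]$ is a uniform limit of continuous processes. By (6),
$$\sup_\tau\mathbb E^\alpha\big(\overline{\mathbb E}_\tau[\Gamma]-k\big)^+\le\overline{\mathbb E}[(\Gamma-k)^+]\to0,$$
which is the class (D) property. ∎

## 3. Drift control with a finite value

The next lemma is a version of the localisation method of Briand and Hu [BH].

**Lemma 3.** *Let $(U^n,\Delta^n)$ be square-integrable solutions of*
$$dU^n=-h_t^n(U^n,\Delta^n)dt-\sigma\Delta^n\cdot dW.$$
*Assume that:*

- *$|U^n|\le B$ for a continuous adapted process $B$, and a.s. $U^n_t\to U_t$ for all $t$;*
- *$|h^n_t(U^n_t,\Delta^n_t)|\le k_t+C|\Delta^n_t|$, where $k\geq 0$ is progressive and $\int_0^Tk_t\,dt<\infty$ a.s.;*
- *$h^n_t(u_n,\delta_n)\to h_t(u,\delta)$ whenever $(u_n,\delta_n)\to(u,\delta)$.*

*Then $U$ is continuous, and $dU=-h_t(U,\Delta)dt-\sigma\Delta\cdot dW$ for some $\Delta$.*

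*Proof.* For $j>B_0$, let $\tau=\tau_j=\inf\{t:B_t+\int_0^tk_sds\ge j\}\wedge T$. Almost surely, $\tau_j=T$ for large $j$. Itô's formula for $(U^n)^2$ gives
$$\sigma^2\,\mathbb E\!\int_0^\tau|\Delta^n|^2dt\le3j^2+2jC\,\mathbb E\!\int_0^\tau|\Delta^n|\,dt,$$
so the left side is bounded in $n$. Itô's formula for $(U^n-U^{n'})^2$ gives
$$\sigma^2\,\mathbb E\!\int_0^\tau|\Delta^n-\Delta^{n'}|^2dt\le\mathbb E|U^n_\tau-U^{n'}_\tau|^2+2\,\mathbb E\!\int_0^\tau|U^n-U^{n'}|\big(2k+C|\Delta^n|+C|\Delta^{n'}|\big)dt.$$
The right side tends to $0$ by dominated convergence and Cauchy–Schwarz. So $\Delta^n$ converges in $L^2$ on each $[0,\tau_j]$ to a process $\Delta$. There the drifts converge in measure and are uniformly integrable. We can therefore pass to the limit in the equation, uniformly in probability on each $[0,\tau_j]$. ∎

Now let $\ell=c+\frac\kappa2|\zeta|^2$. Because $N_A$ has a closed graph and closed convex values, the least-norm element of $v+N_A(a)$ is Borel in $(v,a)$, and its norm is lower semicontinuous. So $\ell$ is jointly measurable and lower semicontinuous in $a$. Also $\ell_t\ge-\bar c_t$, and $\int_0^T\sup_A|\ell_t|\,dt<\infty$ a.s. Put
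$$J(\alpha)=\mathbb E^\alpha\Big[F+\int_0^T\ell_t(\alpha_t)dt\Big].$$

**Proposition 4.** *Suppose that $\Gamma=F^-+\int_0^T\bar c_t\,dt$ is integrable under each $\mathbb P^\alpha$, and that $J(\alpha^0)<\infty$ for some $\alpha^0$. Then (3) has a solution such that*
$$J(\alpha)=U_0+\mathbb E^\alpha\!\int_0^TD^\alpha_t\,dt\qquad\text{for every }\alpha\in\mathcal A.\tag{7}$$
*For square-integrable data, this is the usual square-integrable solution.*

*Proof.* Let $\chi_n(x)=(x\wedge n)\vee(-n)$. Let $(U^n,\Delta^n)$ solve (3) with data $\chi_n(F)$ and $\chi_n(\ell)$. Put
$$\Gamma_n=(F^--n)^++\int_0^T(\bar c_t-n)^+dt,\qquad\Theta^\alpha=F^++\int_0^T\ell_t(\alpha_t)^+dt.$$
Then $\Gamma\ge\Gamma_n\downarrow0$, and $\Theta^\alpha$ is $\mathbb P^\alpha$-integrable when $J(\alpha)<\infty$.

For $n'\ge n$ we have $\chi_n(x)\le\chi_{n'}(x)+(x^--n)^+$. Hence (5) gives
$$U^n_t\le U_t^{n'}+\overline{\mathbb E}_t[\Gamma_n],\qquad-\overline{\mathbb E}_t[\Gamma]\le U^n_t\le\mathbb E^\alpha_t[\Theta^\alpha],$$
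the last bound for every $\alpha$ with $J(\alpha)<\infty$. All these processes are continuous by Lemma 2, so the inequalities hold simultaneously in $t$.

The first inequality and Lemma 2(3) give $\limsup_n U^n_t\le\liminf_n U^n_t$. The other two, with $\alpha=\alpha^0$, provide the bound $B$ of Lemma 3. The generators converge uniformly in $\delta$. Lemma 3 therefore yields a solution $(U,\Delta)$ of (3).

Let $N_t=U_t+\int_0^t\ell_s(\alpha_s)ds$. Then $N_t\ge-\overline{\mathbb E}_t[\Gamma]-\Gamma$, so $N^-$ is of class (D) under $\mathbb P^\alpha$ by Lemma 2(2). Localising the stochastic integral in (4) gives
$$\mathbb E^\alpha N_{\tau_j}=U_0+\mathbb E^\alpha\!\int_0^{\tau_j}D_t^\alpha\,dt.$$
Fatou's lemma gives "$\le$" in (7). This is an equality if $J(\alpha)=\infty$. If $J(\alpha)<\infty$, then also $N_t\le\mathbb E_t^\alpha[\Theta^\alpha]+\Theta^\alpha$. So $N$ is of class (D), and equality again holds.

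The last assertion follows from $L^2$-stability. ∎

## 4. Contracts and the proof of Theorem C

For $y\in\mathbb R$, $\alpha\in\mathcal A$ and progressive $Z$ with $\int_0^T|Z|^2dt<\infty$ a.s., set
$$Y_t=y-\int_0^t\Big(c_s(\alpha_s)+\frac\kappa2|Z_s|^2\Big)ds+\sigma\int_0^tZ_s\cdot dW_s^\alpha,\qquad N^\beta=\mathcal E\Big(\gamma\sigma\!\int Z\cdot dW^\beta\Big).\tag{8}$$

**Lemma 5.**

1. *If $(\xi,\alpha)$ is feasible, then $\xi=Y_T$ for some $y\le r$ and some $Z$ with $Z_t\in I_t(\alpha_t)$, and $N^\alpha$ is a $\mathbb P^\alpha$-martingale.*
2. *Conversely, suppose $y\le r$, $Z_t\in I_t(\alpha_t)$, and $N^\beta$ is a $\mathbb P^\beta$-martingale for every $\beta$. Then $(Y_T,\alpha)$ is feasible. If $c$ is strictly convex, $\alpha$ is the only best response.*

*Proof.* Since $\sigma\, dW^\alpha=\sigma\, dW^\beta+(\alpha-\beta)dt$,
$$e^{\gamma(Y_T+C_T^\beta)}=e^{\gamma y}N^\beta_T\exp\Big(\gamma\!\int_0^T\big[(c_t(\beta_t)-\beta_t\cdot Z_t)-(c_t(\alpha_t)-\alpha_t\cdot Z_t)\big]dt\Big).\tag{9}$$
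Part 2 follows by taking $\mathbb P^\beta$-expectations, because the integrand is then nonnegative.

For part 1, the martingale $\mathbb E^\alpha_t[e^{\gamma(\xi+C^\alpha_T)}]$ is strictly positive and starts at $-V_A(\xi)\le e^{\gamma r}$. By martingale representation it equals $e^{\gamma y}N^\alpha_t$ for some $y\le r$ and some $Z$. Thus $\xi=Y_T$.

Let $\beta_t$ minimise $c_t(a)-a\cdot Z_t$ over $A$. The integrand in (9) is then nonpositive, and $\mathbb E^\beta N^\beta_T\le1$. Unless the integrand vanishes a.e., $\beta$ is strictly better than $\alpha$. Hence $Z_t\in I_t(\alpha_t)$. ∎

### Proof of Theorem C(1)

Represent a feasible pair as in Lemma 5, so that $\xi=y-C^\alpha_T+\gamma^{-1}\log N^\alpha_T$. The variables $C_T^\alpha$ and $(\log N^\alpha_T)^+$ are $\mathbb P^\alpha$-integrable. We claim that
$$\mathbb E^\alpha\log N^\alpha_T=-\frac{\gamma^2\sigma^2}2\,\mathbb E^\alpha\!\int_0^T|Z_t|^2dt .$$
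This is clear when the right side is finite. Otherwise, let $\tau_j$ be the time at which $\int|Z|^2dt$ reaches $j$, capped at $T$. Jensen's inequality gives $\mathbb E^\alpha\log N^\alpha_T\le\mathbb E^\alpha\log N^\alpha_{\tau_j}\to-\infty$, which proves the claim.

So $\Pi$ is well defined in $[-\infty,\infty)$, and
$$\Pi(\xi,\alpha)=y-J(\alpha)-\frac\kappa2\,\mathbb E^\alpha\!\int_0^T\big(|Z_t|^2-|\zeta_t(\alpha_t)|^2\big)dt.$$
The last integrand is nonnegative. Since $V>-\infty$, some $J(\alpha^0)$ is finite, and Proposition 4 gives the identity
$$r-U_0-\Pi(\xi,\alpha)=(r-y)+\mathbb E^\alpha\!\int_0^TD^\alpha_t\,dt+\frac\kappa2\,\mathbb E^\alpha\!\int_0^T\big(|Z_t|^2-|\zeta_t(\alpha_t)|^2\big)dt.\tag{10}$$

All three terms on the right are nonnegative. They vanish exactly when
$$y=r,\qquad\alpha_t\in\operatorname*{argmin}_{a\in A}\{\ell_t(a)+a\cdot\Delta_t\},\qquad Z_t=\zeta_t(\alpha_t).\tag{11}$$
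Such an $\alpha$ exists by measurable selection. The resulting pair is feasible by (E) and Lemma 5(2). Thus $V=r-U_0$, and (11) describes all optimal pairs. ∎

### Proof of Theorem C(2)

Here $\bar c$ denotes a constant bound for $|c|$ on $A$.

**Necessity.** For a feasible pair, Lemma 5 gives $\mathbb E^\alpha_te^{\gamma\xi}\le e^{\gamma\bar cT}e^{\gamma Y_t}$. Since $\rho/\eta+\rho/\gamma=1$, Hölder's inequality yields
$$\mathbb E_t^\alpha e^{\rho F}\le C\big(\mathbb E^\alpha_te^{\eta(F-\xi)}\big)^{\rho/\eta}e^{\rho Y_t}.\tag{12}$$
Taking $t=0$ proves necessity. From now on, assume $\mathbb E^{\alpha^0}e^{\rho F}<\infty$.

**The generator.** Put $s=\rho/\gamma\in(0,1)$, $h^0(\delta)=\min_Aa\cdot\delta$, and
$$\varphi_t(\delta)=\min_{a\in A,\ z\in I_t(a)}\Big\{c_t(a)+a\cdot\delta+\frac{\sigma^2(\gamma+\eta)}2|z+s\delta|^2\Big\}.$$
The constraint set is closed and the objective is coercive in $z$. So the minimum is attained and is continuous in $\delta$.

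Clearly $\varphi_t\ge h^0-\bar c$. For an upper bound, take $z=-s\delta$ and let $a$ minimise $c_t(a)+sa\cdot\delta$. Then $z\in I_t(a)$ and $a\cdot\delta\le h^0(\delta)+2\bar c/s$. Consequently there is a constant $C_0$ such that
$$|\varphi_t-h^0|\le C_0,\qquad|z+s\delta|\le C_0\ \text{ for every minimiser }(a,z).\tag{13}$$

**The BSDE.** Define $G_t(\psi,v)=\rho\psi\,\varphi_t(v/(\rho\psi))$ for $\psi>0$, and $G_t(\psi,v)=h^0(v)$ for $\psi\le0$. Then $|G_t(\psi,v)-h^0(v)|\le\rho C_0|\psi|$, so $G$ is continuous with linear growth.

By [LS], a BSDE with such a generator and a square-integrable terminal value has a minimal square-integrable solution. That solution is the increasing limit of solutions for fixed Lipschitz generators, so it is monotone in the terminal value. Let $\Psi^n$ be the minimal solution of
$$d\Psi=-G_t(\Psi,\Lambda)dt-\sigma\Lambda\cdot dW$$
with terminal value $e^{\rho F}\wedge n$. Comparison with the Lipschitz generators $h^0(v)\pm\rho C_0|\psi|$ gives
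$$e^{-\rho C_0T}\min_\alpha\mathbb E_t^\alpha[e^{\rho F}\wedge n]\le\Psi^n_t\le e^{\rho C_0T}\min_\alpha\mathbb E_t^\alpha[e^{\rho F}\wedge n].$$
Apply Lemma 3 with $B_t=e^{\rho C_0T}\mathbb E_t^{\alpha^0}e^{\rho F}$. It shows that $\Psi^n$ increases to a strictly positive solution with $\Psi_T=e^{\rho F}$ and
$$\Psi_t\le e^{\rho C_0T}\,\mathbb E^\alpha_te^{\rho F}\qquad\text{for every }\alpha.\tag{14}$$
Set $U=\rho^{-1}\log\Psi$ and $\Delta=\Lambda/(\rho\Psi)$. Then $U_T=F$ and
$$dU=-\Big(\varphi_t(\Delta)+\frac{\rho\sigma^2}2|\Delta|^2\Big)dt-\sigma\Delta\cdot dW.$$

**A bound for every feasible pair.** We have the identity
$$\gamma|z|^2+\eta|z+\delta|^2=\rho|\delta|^2+(\gamma+\eta)|z+s\delta|^2.$$
For $Y$ as in (8), the $\mathbb P^\alpha$-drift of $Q=e^{\eta(U-Y)}$ is therefore
$$\eta Q_t\Big[c_t(\alpha_t)+\alpha_t\cdot\Delta_t+\frac{\sigma^2(\gamma+\eta)}2|Z_t+s\Delta_t|^2-\varphi_t(\Delta_t)\Big].$$
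This is nonnegative for a feasible pair. If that pair has finite utility, (12) and (14) give $Q_t\le C\,\mathbb E^\alpha_te^{\eta(F-\xi)}$. So $Q$ is of class (D) and is a submartingale, and
$$\mathbb E^\alpha e^{\eta(F-\xi)}\ge e^{\eta(U_0-r)}.$$

**Attainment.** Let $(\alpha^*_t,Z^*_t)$ be a measurable minimiser in $\varphi_t(\Delta_t)$. Take $y=r$ and $\xi^*=Y_T$. Then $Q$ is a positive $\mathbb P^{\alpha^*}$-local martingale, so $\mathbb E^{\alpha^*}e^{\eta(F-\xi^*)}\le e^{\eta(U_0-r)}$. It remains to prove feasibility.

We have
$$d\Psi/\Psi=\rho\big(\alpha^0\cdot\Delta-\varphi_t(\Delta)\big)dt-\rho\sigma\Delta\cdot dW^{\alpha^0},$$
and the drift is at least $-\rho C_0$. Hence $\mathcal E(-\rho\sigma\int\Delta\cdot dW^{\alpha^0})\le C\Psi$. By (14), this stochastic exponential is a true $\mathbb P^{\alpha^0}$-martingale. Equivalently, $\mathbb Q=\mathcal E(\int\phi\cdot dW)_T\cdot\mathbb P$ is a probability, where $\phi=-\rho\sigma\Delta-\alpha^0/\sigma$.

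For $\beta\in\mathcal A$, put $\phi'=\gamma\sigma Z^*-\beta/\sigma$. By (13), $\phi'-\phi$ is bounded. Thus
$$\mathbb E^\beta N^\beta_T=\mathbb E\,\mathcal E\Big(\int\phi'\cdot dW\Big)_T=\mathbb E^{\mathbb Q}\,\mathcal E\Big(\int(\phi'-\phi)\cdot(dW-\phi\,dt)\Big)_T=1.$$
Lemma 5(2) now gives feasibility. ∎

## 5. Proof of Theorem A

### The pointwise minimisers

If $a<M$ or $q\le M$, then
$$\ell(q,a)=\frac{1+\kappa}2(a-q)^2-\frac{q^2}2.$$
So for $q\le M$ the unique minimiser of $\ell(q,a)+a\delta$ is
$$\hat a(q,\delta)=\Big(\big(q-\tfrac{\delta}{1+\kappa}\big)\vee(-m)\Big)\wedge M.$$

For $q>M$, full harvesting needs no incentive, and $\ell$ jumps down at $a=M$. Put $s=q-M$ and $d_A=m+M$, and define
$$\theta(q)=\min_{-m\le a<M}\frac{\ell(q,a)-\ell(q,M)}{M-a}=\min_{0<u\le d_A}\Big\{\frac{\kappa s^2}{2u}+(1+\kappa)\Big(s+\frac u2\Big)\Big\}.$$
Explicitly,
$$\theta(q)=\begin{cases}\big(1+\kappa+\sqrt{\kappa(1+\kappa)}\big)s,& s\le d_A\sqrt{(1+\kappa)/\kappa},\\[2pt] \dfrac{\kappa s^2}{2d_A}+(1+\kappa)\Big(s+\dfrac{d_A}2\Big),&\text{otherwise.}\end{cases}\tag{15}$$
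The only minimiser is $M$ if $\delta<\theta(q)$, and $\hat a(q,\delta)<M$ if $\delta>\theta(q)$. Both are minimisers if $\delta=\theta(q)$. In all cases, every minimiser $a$ satisfies
$$-\frac{\delta^+}{1+\kappa}\le\zeta(q,a)\le M.\tag{16}$$
At an interior minimiser, $\zeta=-\delta/(1+\kappa)$. This is the expression used in [KLM].

### Parts 1 and 2

Under (H$_p$), $c$ is bounded on $A$ and $-m-P\le\zeta\le M$, so (E) holds. For $\alpha\in\mathcal A$, let $\xi^\alpha$ be $Y_T$ in (8) with $y=r$ and $Z=\zeta(q(X),\alpha)$. It is a bounded variable plus the stochastic integral of a bounded process against $W$. So it has Gaussian tails, and $(\xi^\alpha,\alpha)$ is admissible by Lemma 5.

By hypothesis, $\Pi(\xi^\alpha,\alpha)$ is defined and is less than $+\infty$. As $\xi^\alpha$ is $\mathbb P^\alpha$-integrable, this forces $\mathbb E^\alpha F^-<\infty$ for every $\alpha$. Also $V\ge V^{\rm adm}>-\infty$.

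Theorem C(1) therefore applies. Its optimal pairs (11) are precisely the pairs (1). They have the form $(\xi^{\alpha^*},\alpha^*)$, so they are admissible. This proves parts 1 and 2.

### Part 3

If $P\le M$, the minimiser is unique, and hence so is the optimal pair. Strong convexity gives $D^\alpha\ge\frac{1+\kappa}2|\alpha-\alpha^*|^2$.

Write $\zeta=\zeta_t(\alpha_t)$. It is the projection of $0$ onto $I_t(\alpha_t)$, which contains $Z$, so $Z^2-\zeta^2\ge(Z-\zeta)^2$. Moreover, $Z-Z^*=(Z-\zeta)+(\alpha-\alpha^*)$. Thus (10) yields
$$0\le r-y\le\varepsilon,\qquad\mathbb E^\alpha\!\int_0^T|\alpha-\alpha^*|^2dt\le\frac{2\varepsilon}{1+\kappa},\qquad\mathbb E^\alpha\!\int_0^T|Z-Z^*|^2dt\le\frac{4\varepsilon}\kappa.$$
By (8),
$$\begin{aligned}\xi-\xi^*={}&y-r+\sigma\!\int_0^T(Z-Z^*)\,dW^\alpha\\&-\int_0^T\Big[c_t(\alpha)-c_t(\alpha^*)+\frac\kappa2\big(Z^2-(Z^*)^2\big)+Z^*(\alpha^*-\alpha)\Big]dt.\end{aligned}$$
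Both $|Z^*|$ and $\max_A|\partial_ac|$ are at most $m+M$. The bound on $\mathbb E^\alpha|\xi-\xi^*|$ follows from Cauchy–Schwarz and the Itô isometry.

### Part 4

Take $\mu=0$, $q\equiv P>M$ and $f(x)=-\theta(P)\log x$. Then
$$J(\alpha)=\text{const}+\mathbb E^\alpha\!\int_0^T\big(\ell(P,\alpha_t)+\theta(P)\alpha_t\big)dt.$$
The integrand has two distinct minimisers, and every effort taking only those two values is optimal. Distinct efforts give distinct contracts, because the best response is unique. ∎

## 6. Proof of Theorem B

We use the interior parabolic estimates of [LSU, Chapter IV] in the following form.

- Suppose $v_t+\frac{\sigma^2}2v_{yy}+\beta v_y=\phi$, with $v,\beta,\phi$ bounded on a cylinder. Those bounds control the $W^{1,2}_p$ norm of $v$ on smaller cylinders for every finite $p>1$. They therefore control a Hölder norm of $v_y$.
- If $v_t+\frac{\sigma^2}2v_{yy}$ is Hölder continuous, then so are $v_t$ and $v_{yy}$ in the interior, with corresponding bounds.

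### Part 1

**Step 1: Theorem C applies.** The drift $b$ is locally Lipschitz, is at most $\lambda$, and is bounded on each left half-line. So $\log X$ solves $dy=b(y)dt+\sigma dW$ without explosion, and $X_t\le X_0e^{\lambda T+\sigma W_t}$. Hence $\sup_tq(X_t)$ has all moments under $\mathbb P$ and under every $\mathbb P^\alpha$.

To verify (E), let $Z=\zeta(q(X),\alpha)$, so that $-m-q(X)\le Z\le M$. Let $\tau_n=\inf\{t:W_t\ge n\}\wedge T$. Then $Z$ is bounded on $[0,\tau_n]$, so $\mathbb Q_n=N^\beta_{\tau_n}\cdot\mathbb P^\beta$ is a probability. Under $\mathbb Q_n$, the drift of $W$ is at most $\gamma\sigma M+m/\sigma$, independently of $n$. Thus
$$\mathbb E^\beta N^\beta_T\ge\mathbb Q_n(\tau_n=T)\to1.$$
This proves (E). Every $J(\alpha)$ is finite, so $V>-\infty$. Theorem C(1) and (11) now apply, with $(U,\Delta)$ the square-integrable solution of (3).

**Step 2: approximation.** Let $b_n(y)=b(\chi_n(y))$ and $q_n(y)=q(e^{\chi_n(y)})$. Let $f_n$ be standard mollifications of $y\mapsto f(e^y)$. The function
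$$G_n(y,\delta)=b_n(y)\delta-h(q_n(y),\delta)$$
is locally Lipschitz, uniformly Lipschitz in $\delta$, and bounded at $\delta=0$.

The heat semigroup satisfies $\|\partial_yP_t\phi\|_\infty\le Ct^{-1/2}\|\phi\|_\infty$. So Duhamel's formula is a contraction, on short intervals of fixed length, in the space of functions with $w$ and $w_y$ bounded and continuous. This gives a solution $w^n$ on $[-1,T]\times\mathbb R$ of
$$w^n_t+\tfrac{\sigma^2}2w^n_{yy}+G_n(y,w^n_y)=0,\qquad w^n(T,\cdot)=-f_n.$$
It is classical by the interior estimates.

Let $y^n$ solve $dy^n=b_n(y^n)ds+\sigma dW$ from $(t,y)$. By Itô's formula and (5),
$$w^n(t,y)=\max_\alpha\mathbb E^\alpha\Big[-f_n(y^n_T)-\int_t^T\ell(q_n(y_s^n),\alpha_s)\,ds\Big].\tag{17}$$

**Step 3: passage to the limit.** Uniformly in $n$,
$$|\ell(q_n(y),a)|\le C(1+e^{2\nu y}),\qquad y^n_s\le y+\lambda T+\sigma(W_s-W_t).$$
So $w^n$ is locally bounded, uniformly in $n$. Write $h(q_n,w_y^n)=h(q_n,0)+\beta_nw^n_y$ with $|\beta_n|\le m\vee M$. The first interior estimate gives uniform local Hölder bounds on $w^n_y$, and hence on $G_n(y,w^n_y)$. The second then gives a subsequence converging in $C^{1,2}_{\rm loc}([0,T)\times\mathbb R)$ to a solution $w$ of (2).

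As $(t,y)\to(T,y_0)$, the expected integral in (17) tends to $0$, and $y^n_T\to y_0$ in $\mathbb P^\alpha$-probability. Both limits are uniform in $n$ and $\alpha$. This gives the terminal condition at continuity points.

**Step 4: identification.** Start $y^n$ from $(0,\log X_0)$. It equals $\log X$ on the event $\{\sup_t|\log X_t|<n\}$, and these events increase to an event of full probability. By Girsanov's theorem, $y^n_t$ has a density for $t>0$. Hence so does $\log X_t$.

Since $f_n(y)\to f(e^y)$ boundedly and a.e., it follows that $f_n(y^n_T)\to F$ in $L^2$. By the bounds in Step 3,
$$\sup_{a\in A}|\ell(q_n(y^n_t),a)-\ell(q(X_t),a)|\to0\quad\text{in }L^2(dt\otimes\mathbb P).$$
By $L^2$-stability, $(-w^n,w^n_y)(t,y^n_t)$ converges to $(U_t,\Delta_t)$. Therefore $U_0=-w(0,\log X_0)$ and $\Delta_t=w_y(t,\log X_t)$.

### Part 2

Put $\vartheta(y)=\theta(q(e^y))$ where $q(e^y)>M$. By Section 5, the minimiser is unique outside
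$$\mathcal T=\{(t,y):\ q(e^y)>M,\ w_y(t,y)=\vartheta(y)\}.$$
Since $\log X_t$ has a density, it suffices to show that $\mathcal T$ is Lebesgue-null. We may work on an open interval of $y$ on which one branch of (15) applies.

Let $G(y,\delta)=b(y)\delta-h(q(e^y),\delta)$ and $u=w_y$. In the sense of distributions,
$$u_t+\tfrac{\sigma^2}2u_{yy}+\partial_y[G(y,u)]=0.$$
The last term is locally bounded, so $u\in W^{1,2}_{p,\rm loc}$.

The weak derivatives of a Sobolev function vanish a.e. on its zero set. Apply this to $u-\vartheta$. Then apply it, for a.e. fixed $t$, to $u_y-\vartheta'$ and to $G(y,u)-G(y,\vartheta)$. Almost everywhere on $\mathcal T$ we obtain
$$u_t=0,\qquad u_{yy}=\vartheta'',\qquad\partial_y[G(y,u)]=\partial_y[G(y,\vartheta)].$$
Since $M$ is a minimiser at $\delta=\vartheta$, this means that $\Phi'(y)=0$ a.e. on $\mathcal T$, where
$$\Phi=\tfrac{\sigma^2}2\vartheta'+G(y,\vartheta)=\tfrac{\sigma^2}2\vartheta'+\big(\lambda-\tfrac{\sigma^2}2-M-e^y\big)\vartheta+MPe^{\nu y}-\tfrac{M^2}2 .$$

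If $\nu=0$, then $\vartheta$ is a positive constant. If $\nu>0$, then (15) makes $\vartheta$ a polynomial of degree 1 or 2 in $e^{\nu y}$, with positive leading coefficient. In both cases $\Phi$ is a finite sum of exponentials. Its largest exponent is positive and occurs only in $-e^y\vartheta$, so that term cannot cancel. Thus $\Phi'$ is a nonzero analytic function. Its zeros are isolated, and $\mathcal T$ is null.

### Part 3

Here $b_n=\lambda-\sigma^2/2-\mu_n$ and $q_n=P\mu_n$, where $\mu_n(y)=e^{\chi_n(y)}$ is nondecreasing. Start two solutions $\bar y^n$ and $y^n$ at time $t$ from $\bar y>y$, with the same $W$. They stay ordered, and
$$(\bar y^n_T-y^n_T)+\int_t^T\big(\mu_n(\bar y^n_s)-\mu_n(y^n_s)\big)ds=\bar y-y,\tag{18}$$
with both terms on the left nonnegative.

Mollification preserves the monotonicity of $f(e^y)+Ly$. Also,
$$-\partial_q\ell(q,a)=a+\kappa\zeta(q,a)\le(1+\kappa)M.$$
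For a fixed $\alpha$, the difference of the two payoffs in (17) is therefore at most $L$ times the first term of (18) plus $(1+\kappa)MP$ times the second. Hence
$$w^n(t,\bar y)-w^n(t,y)\le\max\{L,(1+\kappa)MP\}\,(\bar y-y).$$
So $w_y\le\max\{L,(1+\kappa)MP\}$, and (16) gives the stated bounds on $Z^*$.

Finally, (1) gives
$$|\xi^*|\le C+C\int_0^TX_t\,dt+\sigma\Big|\int_0^TZ^*_t\,dW_t\Big|.$$
The explicit solution of the logistic equation yields
$$\int_0^TX_t\,dt=\log\Big(1+X_0\int_0^Te^{(\lambda-\sigma^2/2)t+\sigma W_t}dt\Big)\le C+\sigma\sup_{t\le T}W_t.$$
Thus $\xi^*$ has all exponential moments, and the optimal pair is admissible. ∎
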